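\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\begin{document}

\title[Unbounded Derivations in Crossed Products]{Unbounded Derivations in Crossed Products by Groups of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify unbounded derivations, modulo approximately inner ones, for free actions of groups of polynomial growth, for arbitrary actions of abelian groups, and for algebras of weighted shifts. The trace criterion that we obtain for nilpotent groups fails for every group of exponential growth. We also prove a lifting conjecture of Klimek and McBride.
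\end{abstract}

\maketitle

\section{Introduction}

A basic problem about unbounded derivations in a C$^*$-algebra is to describe all those with a given domain, modulo limits of inner derivations. Bratteli, Elliott and J{\o}rgensen \cite{BEJ} solved it for the finite elements of an ergodic action of a compact abelian group on a simple C$^*$-algebra. Derivations that vanish on the fixed point algebra of a compact abelian action were described by cocycles in \cite{BGJ}. Klimek, McBride, Rathnayake, Sakai and Wang \cite{KMRSW} proved that a derivation on the polynomial subalgebra of a Bunce-Deddens or Bunce-Deddens-Toeplitz algebra splits uniquely into an explicit derivation and an approximately inner one. Klimek and McBride \cite{KM} extended this from odometers to rotations of compact monothetic groups. The last two papers are the closest to ours. Both concern a single equicontinuous homeomorphism.

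Here we consider a countable group $G$ acting on a compact space $X$, and derivations $d$ from $\D\rtimes_{\rm alg}G$ to $C(X)\rtimes_rG$. The algebra $\D$ is any dense invariant unital $*$-subalgebra of $C(X)$, for instance the locally constant or the smooth functions. We do not assume equicontinuity, minimality or unique ergodicity, and $d$ need not be closable.

Our main result, Theorem \ref{main}, concerns free actions of groups whose finitely generated subgroups have polynomial growth. It says that \emph{every derivation is the sum of its degree-preserving part and an approximately inner derivation}. If $G$ is nilpotent, or finite-by-nilpotent, we compute the exact distance from $d$ to the inner derivations (Theorem \ref{distance}). In particular, when $\D$ is spanned by projections,
\begin{equation}\label{intro}
\begin{gathered}
d\text{ is approximately inner if and only if}\\
\tau(d(u_g)u_g^*)=0\text{ for all $g\in G$ and all tracial states }\tau.
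\end{gathered}
\end{equation}
For abelian $G$ we prove \eqref{intro} for every action, free or not (Theorem \ref{abelian}). For free odometers the decomposition holds for every group (Theorem \ref{odometer}).

The class of groups in \eqref{intro} is close to optimal. A finitely generated group that is not of intermediate growth satisfies \eqref{intro} for all free Cantor actions if and only if it is finite-by-nilpotent (Theorem \ref{converse}). The decomposition itself fails for a free, minimal, uniquely ergodic action of the lamplighter group. Two questions are left open. We exclude only some of the groups of intermediate growth, and we do not know whether \eqref{intro} holds for all non-free actions of nilpotent groups.

The proofs in \cite{BEJ,KMRSW,KM} use Fourier components of $d$. For nonabelian $G$ the corresponding components are not derivations in general, so we proceed differently. We first show that $\|d(u_g)\|$ grows sublinearly once the degree-preserving part is removed. We then cut down the support of a hypothetical Hahn-Banach obstruction to smaller and smaller measurable fields of subgroups of $G$, and show that a minimal such field is trivial.

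Finally, we prove the analogue of \eqref{intro} for Toeplitz algebras of arbitrary weighted shifts. We also prove the conjecture of \cite{KM} that, for every infinite compact monothetic group, approximately inner derivations lift to approximately inner derivations of the Toeplitz extension (Theorem \ref{lift}).

\section{Definitions, notation and preliminary results}

\subsection{Groups}
A group is \emph{finite-by-nilpotent} if it has a finite normal subgroup with nilpotent quotient. It has a property \emph{locally} if all its finitely generated subgroups do. A finitely generated group has polynomial growth if and only if it is virtually nilpotent \cite{W,G}. Such a group has a torsion-free nilpotent normal subgroup of finite index. All its subgroups are finitely generated, so there are only countably many of them; see \cite{R}. Word length is denoted by $|g|$.

\subsection{Crossed products}
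Let a countable group $G$ act on a compact Hausdorff space $X$. The action is \emph{free} if $tx\ne x$ for all $x$ and all $t\neq e$. Let $A=C(X)\rtimes_rG$, with canonical unitaries $u_g$ and expectation $E:A\to C(X)$. Put $\alpha_g(a)=u_gau_g^*$, so that $\alpha_gf=f\circ g^{-1}$ for $f\in C(X)$. We fix a dense invariant unital $*$-subalgebra $\D\subseteq C(X)$ and set
\[
\mathcal A=\operatorname{span}\{u_gf:g\in G,\ f\in\D\},\qquad
J=\overline{\operatorname{span}}\{[a,f]:a\in A,\ f\in\D\}.
\]
For $b,f\in C(X)$ we have $[u_tb,f]=u_tb\,(f-f\circ t)$.

To a finite family of real functions $f_i\in\D$ we attach the kernel and the operators
\begin{equation}\label{q}
q(x,y)=\sum_i(f_i(x)-f_i(y))^2,\qquad L_g(a)=\sum_i[[a,\alpha_gf_i],\alpha_gf_i].
\end{equation}
The operators $L_g=\alpha_gL_e\alpha_g^{-1}$ on $A$ commute and have the same norm. The operator $L_g$ multiplies the coefficient $b$ of $u_tb$ by the function $x\mapsto q(g^{-1}tx,g^{-1}x)$.

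Suppose the action is free and $Q\subseteq G\setminus\{e\}$ is finite. By compactness we can choose the $f_i$ so that
\begin{equation}\label{sep}
q(tx,x)\ge1\qquad(t\in Q,\ x\in X).
\end{equation}
Hence $u_tC(X)\subseteq J$ for $t\ne e$. So for free actions $J=\ker E$, and the tracial states of $A$ are the states $\mu\circ E$ with $\mu$ an invariant probability measure.

\subsection{Derivations}
A \emph{derivation} is a linear map $d:\mathcal A\to A$ with $d(ab)=d(a)b+ad(b)$. It is \emph{approximately inner} if it lies in the closure of the derivations $\ad b=[b,\cdot\,]$, $b\in A$, for pointwise norm convergence. It suffices to approximate on finite sets of generators $u_g$ and $f\in\D$. If $\mathcal A$ has countable dimension, as in \cite{KMRSW}, the approximation can be made by a sequence.

Throughout we write $c_g=d(u_g)u_g^*$. For $d=\ad b$ this is $b-\alpha_gb$. Applying $d$ to $u_gu_h$, to $u_gfu_g^*$ and to $ff'=f'f$ gives
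\begin{align}
c_{gh}&=c_g+\alpha_g(c_h),\label{coc}\\
d(\alpha_gf)&=\alpha_g(d(f))+[c_g,\alpha_gf],\label{cov}\\
[d(f),f']&=[d(f'),f].\label{sym}
\end{align}
Every approximately inner derivation satisfies
\begin{equation}\label{T}
d(\D)\subseteq J,\qquad \tau(c_g)=0\ \text{ for all $g$ and all tracial states }\tau.
\end{equation}
The first condition is automatic if $\D$ is spanned by projections, because $d(p)=[[d(p),p],p]$ for a projection $p$.

\begin{defin}
The \emph{invariant part} of $d$ is the derivation
\[
d_0(u_gf)=u_gE(u_g^*d(u_gf)).
\]
We call $d$ \emph{invariant} if $d=d_0$.
\end{defin}

The Leibniz rule for $d_0$ follows by comparing homogeneous components. We have $d_0(f)=E(d(f))$ and $d_0(u_g)=E(c_g)u_g$. Since $(\ad b)_0=\ad E(b)$, the invariant part of an approximately inner derivation is a limit of derivations $\ad b$ with $b\in C(X)$.

\begin{lem}\label{k}
With $f_i$ as in \eqref{q}, put $k_g=\sum_i[d(\alpha_gf_i),\alpha_gf_i]$. For $s,g\in G$ and $f\in\D$:
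\begin{enumerate}
\item $k_{sg}=\alpha_s(k_g)+L_{sg}(c_s)$;
\item $[k_g,f]=L_g(d(f))$;
\item $\sup_g\|L_eL_g(c_g)\|<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{cov}. Part (2) follows from \eqref{sym}, since the maps $[\,\cdot\,,f]$ commute with one another. By (2) we have $L_e(k_g)=L_g(k_e)$. Hence (1) gives $L_eL_g(c_g)=L_g(k_e)-L_e\alpha_g(k_e)$, which proves (3).
\end{proof}

\section{Cocycles and covariant derivations}

\subsection{Cocycles of nilpotent groups}
The next proposition is proved by averaging over central elements, a standard device in reduced cohomology. Related results are in \cite{BRS} for weakly almost periodic modules, and in \cite{BN,EN} in terms of the drift of a cocycle.

\begin{prop}\label{nil}
Let a locally finite-by-nilpotent group $G$ act by linear isometries on a Banach space $Y$, and let $c:G\to Y$ satisfy $c_{gh}=c_g+gc_h$. For every nonempty finite $S\subseteq G$,
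\[
\inf_{v\in Y}\max_{s\in S}\|c_s-(v-sv)\|=\max_{s\in S}\sup_\omega|\omega(c_s)|,
\]
where $\omega$ runs over the invariant functionals of norm at most one.
\end{prop}

\begin{proof}
The inequality $\ge$ is clear. Let $\rho$ be the left side. By the Hahn-Banach theorem, the set $\mathcal Z$ of tuples $(\phi_s)_{s\in S}$ in $Y^*$ with
\[
\sum_s\|\phi_s\|\le1,\qquad \sum_s\phi_s(v-sv)=0\ \ (v\in Y),\qquad \sum_s\phi_s(c_s)=\rho
\]
is nonempty. It is convex and weak$^*$ compact. It suffices to find a member with invariant entries. By compactness we may assume that $G$ is finitely generated. Choose normal subgroups $K_0\subseteq\dots\subseteq K_m=G$ with $K_0$ finite and $K_{i+1}/K_i$ cyclic and central in $G/K_i$.

Let $\Pi$ be the average of the operators of $K_0$. It commutes with $G$. Let $v$ be the average of $c$ over $K_0$. Averaging $c$ over $K_0s=sK_0$ gives $v+\Pi c_s=c_s+sv$. Thus $(\phi_s)\in\mathcal Z$ implies $(\phi_s\circ\Pi)\in\mathcal Z$, and the new entries are $K_0$-invariant.

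Now let $(\phi_s)\in\mathcal Z$ have $K_i$-invariant entries, and let $g$ generate $K_{i+1}$ modulo $K_i$. As $g$ is central modulo $K_i$, the tuples $(\phi_s\circ g^n)$ have $K_i$-invariant entries and satisfy the first two conditions defining $\mathcal Z$. To verify the third, put $P(n)=\sum_s\phi_s(g^nc_s)$. Write $gs=r_ssg$ with $r_s\in K_i$. Then
\[
c_g+gc_s=c_{r_s}+r_sc_s+r_ssc_g.
\]
Applying $\phi_s\circ g^n$ and summing over $s$, we obtain
\[
P(n+1)-P(n)=\sum_s\phi_s(g^nc_{r_s})=\sum_s\chi_s(g^nr_sg^{-n}),
\]
where $\chi_s(r)=\phi_s(c_r)$ is a homomorphism $K_i\to\mathbb C$. The last equality uses $c_{r'}+r'c_{g^n}=c_{g^n}+g^nc_r$ for $r'=g^nrg^{-n}$.

Homomorphisms to $\mathbb C$ vanish on $K_0$, and $G/K_0$ is nilpotent. Hence conjugation by $g$ acts unipotently on $\operatorname{Hom}(K_i,\mathbb C)$, and $P(n)$ is a polynomial in $n\ge0$. It is bounded, so it is constant. Thus $(\phi_s\circ g^n)\in\mathcal Z$ for all $n\ge 0$. A weak$^*$ cluster point of the Ces\`aro means has $K_{i+1}$-invariant entries, and induction finishes the proof.
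\end{proof}

\subsection{Covariant derivations}
Let $G$ be abelian and $t\in G$. Call $d$ \emph{$t$-covariant} if
\[
d(f)=u_t\partial(f),\qquad c_g=u_ta_g,\qquad\text{with }\partial(f),\,a_g\in C(X).
\]
The set $X^t$ of fixed points of $t$ is closed and invariant.

\begin{prop}\label{covariant}
Suppose that $d$ is $t$-covariant, that each $\partial(f)$ vanishes on $X^t$, and that $\int a_g\,d\nu=0$ for every $g$ and every invariant complex measure $\nu$ on $X^t$. Then $d$ is approximately inner.
\end{prop}

\begin{proof}
Fix finite sets $S\subseteq G$, $F\subseteq\D$ and $\epsilon>0$. For $b\in C(X)$ the derivation $\ad(u_tb)$ is $t$-covariant, with $\partial(f)=b(f-f\circ t)$ and $a_g=b-\alpha_gb$. By Proposition \ref{nil} for $C(X^t)$ and Tietze's theorem, we may subtract such a derivation and assume that $|a_s|<\epsilon$ on $X^t$ for $s\in S$. Outside some compact set $C\subseteq X\setminus X^t$ we then have $|a_s|<\epsilon$ and $|\partial(f)|<\epsilon$ for $s\in S$, $f\in F$.

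By \eqref{sym}, the quotients $\partial(f)/(f-f\circ t)$ agree where they are defined. They give a continuous function $\beta$ on $X\setminus X^t$. On this set, using \eqref{cov},
\[
\partial(f)=\beta\,(f-f\circ t),\qquad a_g=\beta-\alpha_g\beta.
\]
Let $C'=C\cup S^{-1}C$ and choose $M>0$ with $|\beta|\le M$ on $C'$. Let $\beta'$ be $\beta$ followed by the nearest point projection onto the disc of radius $M$. This projection is $1$-Lipschitz.

Choose $\chi\in C_c(X\setminus X^t)$ with $0\le\chi\le1$, $\chi=1$ on $C'$, and $\|\chi-\alpha_s\chi\|<\epsilon/M$ for $s\in S$. To obtain it, take a F{\o}lner set $\Omega$ and average over $\Omega$ a cutoff function equal to $1$ on $\Omega^{-1}C'$.

Put $b=\chi\beta'\in C(X)$. For $s\in S$ and $f\in F$, on $C$ we have $b-\alpha_sb=a_s$ and $b(f-f\circ t)=\partial(f)$. Off $C$ we have $|b-\alpha_sb|\le2\epsilon$ and $|b(f-f\circ t)|\le\epsilon$. So $\ad(u_tb)$ is within $3\epsilon$ of $d$ on the chosen generators.
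\end{proof}

\section{General unbounded derivations}

\subsection{Abelian groups}
For abelian groups we can use Fej\'er summation, as in \cite{BEJ,KMRSW}.

\begin{theo}\label{abelian}
For any action of a countable abelian group, a derivation is approximately inner if and only if it satisfies \eqref{T}.
\end{theo}

\begin{proof}
Assume \eqref{T}. The formula $d^{(t)}(u_gf)=u_{tg}E(u_{tg}^*d(u_gf))$ defines a $t$-covariant derivation, with $\partial(f)=E(u_t^*d(f))$ and $a_g=E(u_t^*c_g)$. For $a\in J$ the function $E(u_t^*a)$ vanishes on $X^t$. If $\nu$ is an invariant measure on $X^t$, the functional $a\mapsto\int E(u_t^*a)\,d\nu$ is $\alpha$-invariant and vanishes on $J$. It is therefore a bounded trace, and so a linear combination of tracial states. By Proposition \ref{covariant} each $d^{(t)}$ is approximately inner. Finally, for a F{\o}lner sequence $\Omega_n$, the finite sums $\sum_t|\Omega_n\cap t\Omega_n|\,|\Omega_n|^{-1}d^{(t)}$ converge to $d$ on the generators.
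\end{proof}

\subsection{Growth of the cocycle}
In this subsection and the next, $G$ is finitely generated and virtually nilpotent, and the action is free. We fix a nilpotent normal subgroup $G_0$ of finite index and a derivation $d$ with $d_0=0$.

\begin{prop}\label{sublinear}
We have $\|c_g\|=o(|g|)$ as $|g|\to\infty$.
\end{prop}

\begin{proof}
We show that $\omega(c_g)=0$ for every $g\in G_0$ and every $G_0$-invariant state $\omega$ of $A$. This suffices. Indeed, such states span the $G_0$-invariant functionals, by uniqueness of the Jordan decomposition. Proposition \ref{nil} and \eqref{coc} then give, for each $\epsilon>0$, a bound $\|c_g\|\le C_\epsilon+\epsilon|g|$ on $G_0$, and hence on $G$.

Fix $g$ and $\omega$. Averaging $\omega|_{C(X)}$ over $G/G_0$ gives a $G$-invariant probability measure $\mu$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{L2}
|\omega(u_tb)|^2\le[G:G_0]\int|b|^2\,d\mu\qquad(b\in C(X)).
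\end{equation}
By \eqref{sep} there are kernels $q_r$ of the form \eqref{q} with $\min_xq_r(tx,x)\to\infty$ as $r\to\infty$, for every $t\ne e$. Taking limits along a free ultrafilter, put
\[
p_r(t)=\int e^{-q_r(tx,x)}\,d\mu(x),\qquad
p(t)=\lim_r\lim_n\frac1{2n}\sum_{j=-n}^{n-1}p_r(g^jtg^{-j}).
\]

\emph{Step 1: $p(t)=0$ for $t\neq e$.} We use an orthogonality argument familiar from the character theory of nilpotent groups; compare \cite{H}. Gaussian kernels are positive definite and $\mu$ is invariant, so $p$ is positive definite. It is invariant under conjugation by $g$, and $p(e)=1$. Choose unit vectors $\zeta_t$ with $\langle\zeta_t,\zeta_{t'}\rangle=p(tt'^{-1})$.

Let $\{e\}=Z_0\subseteq\dots\subseteq Z_m=G_0$ be the upper central series of $G_0$, and put $Z_{m+1}=G$. Assume that $p$ vanishes on $Z_i\setminus\{e\}$, and let $e\ne t\in Z_{i+1}$. The conjugates $t_j=g^jtg^{-j}$ lie in one coset of $Z_i$. If there are finitely many of them, then $p(t)=0$ by the choice of $q_r$. Otherwise they are distinct and the vectors $\zeta_{t_j}$ are orthonormal. Since $\langle\zeta_{t_j},\zeta_e\rangle=p(t)$ for all $j$, Bessel's inequality gives $p(t)=0$.

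\emph{Step 2: $\omega(c_g)=0$.} Fix $r$, let $L_h$ be the operators attached to $q_r$, and put $\Phi_h=e^{-L_h}$. Each $\Phi_h$ is a contraction, being a Gaussian average of conjugations by the unitaries $\exp(i\sum_l\theta_l\alpha_hf_l)$. As $1-\Phi_h$ is $L_h$ times an entire function of $L_h$, Lemma \ref{k}(3) shows that $(1-\Phi_e)(1-\Phi_{g^n})c_{g^n}$ is bounded in $n$.

Insert $c_{g^n}=\sum_{j=0}^{n-1}\alpha_g^j(c_g)$, apply $\omega$, and divide by $n$. Invariance of $\omega$ gives
\[
\omega(c_g)=\lim_n\frac1n\sum_{j=0}^{n-1}\omega(\Psi_{n,j}c_g),\qquad
\Psi_{n,j}=1-(1-\Phi_{g^{-j}})(1-\Phi_{g^{n-j}}).
\]
We have $\|\Psi_{n,j}\|\le3$. The operator $\Psi_{n,j}$ multiplies the coefficient of $u_t$ by a function with values in $[0,1]$ and integral at most $p_r(t_j)+p_r(t_{j-n})$. By \eqref{L2},
\[
\Big|\frac1n\sum_{j=0}^{n-1}\omega(\Psi_{n,j}(u_tb))\Big|^2\le[G:G_0]\,\|b\|^2\,\frac1n\sum_{j=-n}^{n-1}p_r(t_j).
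\]
For $t\ne e$ the iterated limit of the right side is zero, by Step 1. Since $E(c_g)=0$, we can approximate $c_g$ within $\epsilon$ by a finite sum of terms $u_tb$ with $t\ne e$. Hence $|\omega(c_g)|\le3\epsilon$.
\end{proof}

\subsection{Cycles and multipliers}
Fix finite sets $S\subseteq G$ and $F\subseteq\D$. For a tuple $z=((\phi_s)_{s\in S},(\psi_f)_{f\in F})$ in $A^*$, put
\[
\langle z,d\rangle=\sum_s\phi_s(c_s)+\sum_f\psi_f(d(f)).
\]
Call $z$ a \emph{cycle} if
\begin{equation}\label{cycle}
\sum_s\phi_s(b-\alpha_sb)+\sum_f\psi_f([b,f])=0
\end{equation}
for all $b\in A$. By weak$^*$ continuity, \eqref{cycle} then holds for all $b\in A^{**}$. By the Hahn-Banach theorem, $d$ is approximately inner provided that $\langle z,d\rangle=0$ for all $S$, $F$ and all cycles $z$.

We regard bounded Borel functions on $X$ as elements of $C(X)^{**}\subseteq A^{**}$. A functional $\phi\in A^*$ determines measures $\phi^t$ by $\phi(u_tb)=\int b\,d\phi^t$. Fix a quasi-invariant probability measure $\mu$, and let $A_\mu^*$ be the space of $\phi$ with $\phi^t\ll\mu$ for all $t$. A cycle with entries in $A^*_\mu$ is a \emph{$\mu$-cycle}. Since $G$ is countable, every cycle is a $\mu$-cycle for some $\mu$.

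The following is a version of the multipliers of a measured groupoid \cite{Re}.

\begin{defin}
A bounded measurable function $m$ on $G\times X$, taken modulo null sets, is a \emph{multiplier} if the formula
\[
(m\phi)(u_tb)=\int m(t,x)b(x)\,d\phi^t(x)
\]
defines a bounded operator on $A_\mu^*$. Its norm $\|m\|$ is the operator norm. It is \emph{invariant} if $m(gtg^{-1},gx)=m(t,x)$ almost everywhere for each $g$. An invariant multiplier is \emph{negligible} if $\langle mz,d\rangle=0$ for every $\mu$-cycle $z$.
\end{defin}

\begin{lem}\label{mult}
Multipliers form an algebra under pointwise operations, with the following properties.
\begin{enumerate}
\item Suppose $\|m_n\|\le C$, and $m$ is a bounded function with $m_n(t,\cdot)\to m(t,\cdot)$ weak$^*$ in $L^\infty(\mu)$ for each $t$. Then $\|m\|\le C$, and $m_n\phi\to m\phi$ weak$^*$ for $\phi\in A_\mu^*$.
\item If $\Theta$ is a Borel map from $X$ to real $\ell^2$, then $\exp(-\|\Theta(tx)-\Theta(x)\|^2)$ is a multiplier of norm at most one.
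\item The negligible multipliers form an ideal in the algebra of invariant multipliers. This ideal is closed under the limits in (1).
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $(m_n\phi)(a)\to(m\phi)(a)$ for $a\in\mathcal A$. For (2), let $\Theta$ first be scalar valued. The function $e^{i\theta(\Theta(tx)-\Theta(x))}$ acts as conjugation by a unitary of $A^{**}$, so it has norm at most one. Take a Gaussian average over $\theta$. The general case follows by taking products and using (1).

For (3), an invariant multiplier commutes with the maps $\phi\mapsto\phi\circ\alpha_s$ and $\phi\mapsto\phi([\,\cdot\,,f])$ on $A^*_\mu$. So it sends $\mu$-cycles to $\mu$-cycles, which gives the ideal property. The last assertion follows from (1).
\end{proof}

We now construct negligible multipliers. Playing sublinear growth against a weight whose gradient is $O(1/R)$ follows the use of controlled F{\o}lner sets in \cite{CTV}. For a Borel set $W\subseteq X$, a kernel $q$ as in \eqref{q}, and $R\ge1$, put
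\begin{gather*}
v(x)=1+\sum_ge^{-|g|/R}1_W(g^{-1}x),\qquad
\xi_g(x)=\frac{e^{-|g|/R}1_W(g^{-1}x)}{v(x)^{1/2}},\\
\ell_R(t,x)=\sum_g\xi_g(tx)\,\xi_g(x)\,q(g^{-1}tx,g^{-1}x).
\end{gather*}

\begin{lem}\label{key}
The functions $\ell_R$ are uniformly bounded multipliers with uniformly bounded norms. Every weak$^*$ limit $\ell$ of $\ell_R$ along a sequence $R\to\infty$ is invariant and negligible.
\end{lem}

\begin{proof}
Since $|g|e^{-|g|/R}\le R$, we have
\begin{equation}\label{weights}
\sum_g\xi_g^2\le1,\qquad\sum_g|g|\,\xi_g^2\le R.
\end{equation}
In particular $0\le\ell_R\le\max q$. Fix $s\in G$ and put $\eta_g(x)=\xi_{sg}(sx)$. From $\big||sg|-|g|\big|\le|s|$ we get
\begin{equation}\label{slow}
e^{-2|s|/R}\xi_g\le\eta_g\le e^{2|s|/R}\xi_g.
\end{equation}
Hence $\ell_R(sts^{-1},sx)=(1+O(1/R))\,\ell_R(t,x)$, so $\ell$ is invariant.

For $a_g\in A$ and bounded Borel functions $y_g,y'_g$ we use the Cauchy-Schwarz inequality
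\begin{equation}\label{CS}
\Big\|\sum_gy_ga_gy_g'\Big\|^2\le\Big\|\sum_g\|a_g\|\,|y_g|^2\Big\|\,\Big\|\sum_g\|a_g\|\,|y'_g|^2\Big\|.
\end{equation}
It shows that the map $\Lambda_R:A\to A^{**}$, $\Lambda_R(a)=\sum_g\xi_gL_g(a)\xi_g$, has norm at most $\|L_e\|$. Since $\ell_R\phi=\phi\circ\Lambda_R$, we get $\|\ell_R\|\le\|L_e\|$.

By Lemma \ref{k}(1), $k_g=\alpha_g(k_e)+L_g(c_g)$. So by Proposition \ref{sublinear}, for each $\epsilon>0$ there is $C_\epsilon$ with $\|k_g\|\le C_\epsilon+\epsilon|g|$. By polynomial growth the series
\[
b_R=\sum_g\xi_gk_g\xi_g\in A^{**}
\]
converges in norm. Parts (2) and (1) of Lemma \ref{k} give
\begin{gather*}
[b_R,f]=\Lambda_R(d(f)),\\
b_R-\alpha_s(b_R)=\Lambda_R(c_s)+\alpha_s\Big(\sum_g(\eta_gk_g\eta_g-\xi_gk_g\xi_g)\Big).
\end{gather*}
Write the summand as $(\eta_g-\xi_g)k_g\eta_g+\xi_gk_g(\eta_g-\xi_g)$. By \eqref{weights}, \eqref{slow} and \eqref{CS}, the last sum has norm at most
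\[
\frac{C_s}R\,\Big\|\sum_g\|k_g\|\,\xi_g^2\Big\|\le C_s\Big(\frac{C_\epsilon}R+\epsilon\Big),
\]
where $C_s$ depends only on $|s|$. It therefore tends to zero as $R\to\infty$. Putting $b=b_R$ in \eqref{cycle}, we obtain $\langle\ell_Rz,d\rangle\to0$ for each $\mu$-cycle $z$. Thus $\langle\ell z,d\rangle=0$.
\end{proof}

\begin{prop}\label{vanish}
The derivation $d$ is approximately inner.
\end{prop}

\begin{proof}
Call an invariant $\{0,1\}$-valued multiplier $h$ \emph{admissible} if $\|h\|\le1$, $1-h$ is negligible, and
\[
H_x=\{t:h(t,x)=1\}
\]
is a subgroup for almost every $x$. The constant $1$ is admissible. By Lemma \ref{mult} and the identity $1-hh'=(1-h)+h(1-h')$, countable products of admissible multipliers are admissible. Fix a probability measure $w$ of full support on $G$. Taking the product of a minimizing sequence, we find an admissible $h$ that minimizes $\int h\,d(w\times\mu)$. After a change on an invariant null set, each $H_x$ is a subgroup and $H_{gx}=gH_xg^{-1}$ everywhere.

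We claim that $H_x=\{e\}$ almost everywhere. Granting this, $h\phi=\phi\circ E$, and for every $\mu$-cycle
\[
\langle z,d\rangle=\langle hz,d\rangle=\langle z,d_0\rangle=0.
\]
As $S$, $F$ and $\mu$ are arbitrary, the proposition follows.

Suppose the claim fails. Since $G$ has countably many subgroups, there is $H\ne\{e\}$ such that $W=\{x:H_x=H\}$ has positive measure. Let $N$ be the normalizer of $H$. Some $t_0\in H\setminus\{e\}$ has a finite $N$-conjugacy class $Q$. This is clear if $H$ is finite. Otherwise $H\cap G_0$ is a nontrivial normal subgroup of the nilpotent group $N\cap G_0$, so it contains a nontrivial central element of that group, which we take as $t_0$. Choose $q$ satisfying \eqref{sep} for $Q$, and form $\ell_R$ from $W$ and $q$.

For $x\in W$ we have $g^{-1}x\in W$ exactly when $g\in N$. Also $t_0x\in W$. Therefore
\[
\ell_R(t_0,x)\ge\frac{\sigma(R/2)}{1+\sigma(R)}\quad(x\in W),\qquad\text{where }\sigma(R)=\sum_{g\in N}e^{-|g|/R}.
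\]
We have $\sigma\ge1$, and $\sigma$ is bounded by a polynomial. So the quotient cannot tend to zero along the powers of $2$. Choose a sequence $R\to\infty$ along which it is bounded below and $\ell_R$ converges weakly in $L^2(w\times\mu)$. By Lemma \ref{key} the limit $\ell\ge0$ is negligible. Moreover $\ell(t_0,x)>0$ for almost every $x\in W$.

The value $\xi_g(x)$ depends only on $H_x$, so $\xi_g(tx)=\xi_g(x)$ for $t\in H_x$. For such $t$ we therefore have $\ell_R(t,x)=\|\Theta(tx)-\Theta(x)\|^2$, where $\Theta=(\xi_g\,\alpha_gf_i)_{g,i}$. Convex combinations of the $\ell_R$ have the same form. By Mazur's lemma there are Borel maps $\Theta_n:X\to\ell^2$ with
\begin{equation}\label{Theta}
\ell(t,x)=\lim_n\|\Theta_n(tx)-\Theta_n(x)\|^2\qquad(t\in H_x,\ \text{almost every }x).
\end{equation}
Parts (1) and (2) of Lemma \ref{mult} now give $\|he^{-r\ell}\|\le1$ for $r>0$. Expanding the exponential and using part (3), we see that
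\[
1-he^{-r\ell}=(1-h)+h(1-e^{-r\ell})
\]
is negligible. Let $r\to\infty$. The limit $h'=h\,1_{\{\ell=0\}}$ is an invariant multiplier of norm at most one, and $1-h'$ is negligible.

For $t,t'\in H_x$, invariance and \eqref{Theta} give, almost everywhere,
\[
\ell(t^{-1}t',x)=\ell(t't^{-1},tx)=\lim_n\|\Theta_n(t'x)-\Theta_n(tx)\|^2.
\]
By the triangle inequality, $\{t\in H_x:\ell(t,x)=0\}$ is a subgroup. So $h'$ is admissible. But $h'\le h$, and $h'(t_0,x)=0<h(t_0,x)$ for almost every $x\in W$. This contradicts minimality.
\end{proof}

\subsection{Classification}
We can now prove the main result.

\begin{theo}\label{main}
Let a countable, locally virtually nilpotent group act freely on a compact Hausdorff space. Then every derivation $d:\mathcal A\to A$ has the form
\[
d=d_0+\tilde d,
\]
where $d_0$ is its invariant part and $\tilde d$ is approximately inner.
\end{theo}

\begin{proof}
Replacing $d$ by $d-d_0$, assume $d_0=0$. Let $G_n$ be finitely generated subgroups increasing to $G$, and let $E_n$ be the canonical expectation of $A$ onto $C(X)\rtimes_rG_n$. The restriction of $E_n\circ d$ to $\D\rtimes_{\rm alg}G_n$ is a derivation with zero invariant part. It is approximately inner by Proposition \ref{vanish}. Since $E_n(a)\to a$ for all $a\in A$, so is $d$.
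\end{proof}

\begin{theo}\label{distance}
Let a countable, locally finite-by-nilpotent group act freely, and let $d$ be a derivation. Let $S\subseteq G$ and $F\subseteq\D$ be nonempty finite sets, and put $\Sigma=\{u_s:s\in S\}\cup F$. Then
\[
\inf_{b\in A}\max_{a\in\Sigma}\|d(a)-[b,a]\|
=\max\Big\{\max_{s\in S}\sup_\tau|\tau(c_s)|,\ \max_{f\in F}\|E(d(f))\|\Big\},
\]
where $\tau$ runs over the tracial states. In particular, $d$ is approximately inner if and only if it satisfies \eqref{T}.
\end{theo}

\begin{proof}
The quantities $\tau(c_s)$ and $E(d(f))$ do not change under inner perturbations. This gives the inequality $\ge$. For the converse we may assume $d=d_0$, by Theorem \ref{main}. For $b\in C(X)$ we then have $d(f)-[b,f]=E(d(f))$. Apply Proposition \ref{nil} to $Y=C(X)$. By its polar decomposition, an invariant complex measure of norm at most one lies in the closed absolutely convex hull of the invariant probability measures. So the supremum in that proposition equals $\sup_\tau|\tau(c_s)|$.
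\end{proof}

There is also a criterion when $G$ acts freely and has a nilpotent subgroup $G_0$ of finite index. Then $d$ is approximately inner if and only if $E(d(\D))=0$ and $\int E(c_g)\,d\mu=0$ for all $g\in G_0$ and all $G_0$-invariant measures $\mu$. To see sufficiency, note that Proposition \ref{nil} gives almost fixed points for $G_0$ in the affine action $b\mapsto\alpha_gb+E(c_g)$ on $C(X)$. Averaging their images under coset representatives gives almost fixed points for $G$. So $d_0$ is approximately inner, and Theorem \ref{main} applies.

\begin{cor}\label{unique}
In Theorem \ref{distance}, suppose the action is uniquely ergodic. Then there are a unique homomorphism $\chi:G\to\mathbb C$ and a unique equivariant derivation $\partial:\D\to C(X)$ such that
\[
d(u_gf)=u_g\big(\chi(g)f+\partial(f)\big)+\tilde d(u_gf)
\]
with $\tilde d$ approximately inner. If $\D$ is spanned by projections, then $\partial=0$.
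\end{cor}

\begin{proof}
Let $\tau$ be the tracial state. By \eqref{coc} and \eqref{cov}, $\chi(g)=\tau(c_g)$ is a homomorphism and $\partial=E\circ d|_{\D}$ is equivariant. This is the only choice for which $\tilde d$ satisfies \eqref{T}.
\end{proof}

For $\Z$ acting on an infinite odometer, this is the decomposition $C[\mathbb L,\cdot\,]+\tilde\delta$ of \cite{KMRSW}. For odometers one can drop all assumptions on the group. The next theorem covers the generalized Bunce-Deddens algebras of Orfanos \cite{O} and their nonnuclear analogues \cite{Be}.

\begin{theo}\label{odometer}
Let a countable group $G$ act freely on $X=\varprojlim G/G_n$, where the $G_n$ are decreasing subgroups of finite index. Let $\D$ be the locally constant functions and $\tau$ the tracial state. Then $d-d_0$ is approximately inner for every derivation $d$. Moreover, $d$ is approximately inner if and only if $\tau(pc_g)=0$ whenever $p\in\D$ is a projection with $\alpha_gp=p$.
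\end{theo}

\begin{proof}
Let $P_n$ be the set of indicators of the cylinders of level $n$, and put $b_n=\sum_{p\in P_n}d(p)p$. The Leibniz rule gives $[b_n,p]=d(p)$ for $p\in P_n$. Since $G$ permutes $P_n$, formula \eqref{cov} gives
\[
c_g-(b_n-\alpha_gb_n)=\sum_{p\in P_n}pc_gp.
\]
By freeness and compactness, each $t\ne e$ moves all cylinders of sufficiently high level. So the right side tends to $E(c_g)$, and $\ad b_n\to d-d_0$.

The stated condition is clearly necessary. Assume it holds, and average $E(c_g)$ over each cylinder of level $n$. This gives a cocycle with values in $C(G/G_n)$, whose value at $g$ vanishes at the points fixed by $g$. Such a cocycle is a coboundary. The averages converge uniformly to $E(c_g)$, so $d_0$ is approximately inner.
\end{proof}

\section{Toeplitz algebras and lifting}

\subsection{Classification}
Let $U$ be the unilateral shift on $\ell^2(\Z_{\ge0})$, with basis $\{E_k\}$. Let $\mathcal C$ be a unital $*$-algebra of bounded diagonal operators, stable under $a\mapsto UaU^*$ and $a\mapsto U^*aU$. Let $\mathcal T$ be the $*$-algebra generated by $\mathcal C$ and $U$, and $T$ its closure. Then $\mathcal T$ contains the finite matrices and $T$ contains the compact operators $\mathcal K$. Write $\pi:T\to T/\mathcal K$ for the quotient map.

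\begin{theo}\label{toeplitz}
A derivation $d:\mathcal T\to T$ is approximately inner if and only if $d(\mathcal C)\subseteq\overline{\operatorname{span}}\,[T,\mathcal C]$ and $\tau(d(U)U^*)=0$ for all tracial states $\tau$ of $T$. The first condition is automatic if each member of $\mathcal C$ has finitely many distinct entries.
\end{theo}

\begin{proof}
Only sufficiency needs proof. For finitely supported $v$, put $Hv=d(v\otimes E_0^*)E_0$. The Leibniz rule gives $d(a)=[H,a]$ on finitely supported vectors, for all $a\in\mathcal T$. Taking for $a$ a diagonal matrix unit, we see that the rows of $H$, like its columns, are square summable.

Let $\D$ consist of the sequences on $\Z$ that are constant near $-\infty$ and whose restriction to $\Z_{\ge0}$ lies in $\mathcal C$. Write $\overline{\D}=C(X)$. The crossed product $A=C(X)\rtimes\Z$ acts on $\ell^2(\Z)$, with $u_1$ the bilateral shift $V$. This representation is faithful because $E$ becomes compression to the diagonal. If $P$ is the projection onto $\ell^2(\Z_{\ge0})$, then $P\mathcal AP=\mathcal T$ and $PAP=T$.

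Extend the matrix $H$ by zero. Each $a\in\mathcal A$ is the sum of $PaP$, $(1-P)a(1-P)$ and a finite matrix. Hence $d'=[H,\cdot\,]$ is a derivation $\mathcal A\to A$ extending $d$. We have $d'(f)=d(Pf)\in J$ for $f\in\D$, and $d'(V)V^*-d(U)U^*$ is compact. Tracial states of $A$ vanish on compact operators and restrict to traces on $T$. So $d'$ satisfies \eqref{T}. By Theorem \ref{abelian} it is a limit of derivations $\ad b$, and then $d$ is the limit of the derivations $\ad(PbP)$.
\end{proof}

Periodic weights give the Bunce-Deddens-Toeplitz algebras $A(N)$, and the theorem contains both decompositions of \cite{KMRSW} for them. For infinite $N$ there is one tracial state, and the constant in that decomposition is $\tau(d(U)U^*)$. For finite $N$ the extreme tracial states $\tau_\theta$ form a circle, and the function in that decomposition is $\theta\mapsto N\tau_\theta(d(U)U^*)$.

\subsection{Lifting}
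A \emph{lift} of a derivation $\delta:\pi(\mathcal T)\to T/\mathcal K$ is a derivation $d:\mathcal T\to T$ with $\pi\circ d=\delta\circ\pi$. Bounded derivations lift from quotients of separable C$^*$-algebras \cite{P}. For Bunce-Deddens algebras, lifting of unbounded derivations was conjectured in \cite{KMRSW} and proved in \cite{KM}.

In the \emph{monothetic case} of \cite{KM}, $x_1$ generates a dense subgroup of an infinite compact group, not necessarily metrizable. The algebra $\mathcal T$ is generated by $U$ and the operators $M_\chi^+E_k=\chi(kx_1)E_k$, where $\chi$ runs over the characters. Let $M_\chi$ be given by the same formula on $\ell^2(\Z)$. Then $b\mapsto\pi(PbP)$ identifies $C^*(V,\{M_\chi\})$ with $T/\mathcal K$; see \cite[Section 2]{KM}. In this case the next theorem is the conjecture stated in the introduction of \cite{KM}. The proof uses a quasicentral partition of unity, as in Arveson \cite{A}.

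\begin{theo}\label{lift}
Assume that we are in the monothetic case, or that $\mathcal C$ has countable dimension. If $\delta$ is the pointwise limit of a sequence of inner derivations, then it has a lift with the same property.
\end{theo}

\begin{proof}
Choose $b_n\in T$ with $\pi([b_n,a])\to\delta(\pi(a))$ for $a\in\mathcal T$. As generators of $\mathcal T$ take $U$, $U^*$, and either the $M_\chi^+$ or a countable basis of $\mathcal C$. We can find lifts $y(a)\in T$ of $\delta(\pi(a))$, and projections $p_n$ onto tails $\ell^2(\Z_{\ge j_n})$, such that
\begin{equation}\label{tails}
x_n(a):=p_n([b_n,a]-y(a))p_n\to0\quad\text{for every generator }a.
\end{equation}
For countably many generators this is a diagonal argument, because $\|\pi(x)\|$ is the limit of the norms of the tail compressions of $x$. In the monothetic case take $b_n=Pb_n'P$ with $b_n'\in C^*(V,\{M_\chi\})$. Then $[b_n,M_\chi^+]=P[b_n',M_\chi]P$ converges in norm, and we let $y(M_\chi^+)$ be its limit. Only $U$ and $U^*$ then impose conditions on $p_n$.

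Let $\vartheta:\Z_{\ge0}\to[1,\infty)$ be nondecreasing and unbounded. For $n\ge1$ let $\theta_n$ be the diagonal operator with entries $\cos\frac\pi2(\vartheta(k)-n)$ where $|\vartheta(k)-n|\le1$, and $0$ elsewhere. Put $\eta_n=(\sum_{j\ge n}\theta_j^2)^{1/2}$. Then $\sum_n\theta_n^2=1$, and $\theta_n$ and $1-\eta_n$ have finite rank. If $\vartheta$ grows slowly enough, then $\eta_n=p_n\eta_n$ for $n\ge2$ and
\begin{equation}\label{quasi}
(1+\|b_n\|)\big(\|[\theta_n,U]\|+\|[\eta_n,U]\|\big)\le2^{-n}.
\end{equation}
Define
\[
H_m=\sum_{n<m}\theta_nb_n\theta_n+\eta_mb_m\eta_m,\qquad
\Gamma_m(y)=\sum_{n<m}\theta_ny\theta_n+\eta_my\eta_m.
\]
The maps $\Gamma_m$ are contractions on $T$, and $\Gamma_m(y)-y=\sum_{n<m}\theta_n[y,\theta_n]+\eta_m[y,\eta_m]$. By \eqref{quasi} this converges in norm for $y\in\mathcal T$, hence for all $y\in T$.

Let $a$ be a generator. In the Leibniz expansion of $[H_m,a]$, the sum of the terms containing $[\theta_n,a]$ or $[\eta_m,a]$ converges, by \eqref{quasi}. For $m\geq2$ the remaining terms equal
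\[
\Gamma_m(y(a))+\theta_1([b_1,a]-y(a))\theta_1+\sum_{2\le n<m}\theta_nx_n(a)\theta_n+\eta_mx_m(a)\eta_m.
\]
This converges by \eqref{tails}, because $\|\sum_{n\in I}\theta_nx_n(a)\theta_n\|\le\max_{n\in I}\|x_n(a)\|$ for finite $I$. So $d(a)=\lim_m[H_m,a]$ exists on generators, and hence on $\mathcal T$. Since $\pi(H_m)=\pi(b_m)$, the derivation $d$ lifts $\delta$.
\end{proof}

\begin{cor}
Suppose that $\mathcal C$ is spanned by countably many projections, and that the shift on the spectrum $X_\infty$ of $\pi(\overline{\mathcal C})$ has no periodic points. Then every derivation $\delta:\pi(\mathcal T)\to T/\mathcal K$ lifts.
\end{cor}

\begin{proof}
The gauge action descends to $T/\mathcal K$, so $T/\mathcal K\cong C(X_\infty)\rtimes\Z$. By Theorems \ref{main} and \ref{lift} it suffices to lift $\delta_0$. It vanishes on $\pi(\mathcal C)$, and $\delta_0(\pi(U))=\pi(U\gamma)$ for some $\gamma\in\overline{\mathcal C}$. The commutator with the diagonal matrix with entries $\sum_{j<k}\gamma(j)$ is a lift.
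\end{proof}

The assumption on periodic points cannot be dropped. Let $\mathcal C$ be generated by the shifts of the indicator $p$ of $\{2^j:j\ge1\}$. Then $X_\infty=\Z\cup\{\infty\}$, and $\pi(\mathcal T)$ is the algebra generated by $V^{\pm1}$ and the finite matrices on $\ell^2(\Z)$. With $\mathbb LE_l=lE_l$, the derivation $\delta=[V\mathbb L,\cdot\,]$ sends $V$ to $V^2$. A lift $[H,\cdot\,]$ would satisfy $H_{k+2,k+1}-H_{k+1,k}\to1$. But boundedness of $[H,p]$ forces $H_{k+1,k}$ to be bounded along $k=2^j$, a contradiction.

\section{Counterexamples}

In this section $X$ is the Cantor set and $\D$ is the algebra of locally constant functions.

\begin{theo}\label{converse}
Let $G$ be a finitely generated group that is not of intermediate growth. Then \eqref{intro} holds for all free actions of $G$ on $X$ if and only if $G$ is finite-by-nilpotent.

Whatever its growth, a finitely generated group that has an infinite quotient with finite abelianization admits a free action for which \eqref{intro} fails.
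\end{theo}

The first part applies to all finitely generated solvable or linear groups. The second applies to all infinite finitely generated torsion groups.

\begin{proof}
Sufficiency is Theorem \ref{distance}. For the remaining assertions it is enough to find a zero-dimensional compact metrizable $G$-space $X_0$ and a cocycle $c:G\to C(X_0)$ with two properties: each $c_g$ has integral zero for all invariant probability measures, and $\|c_g\|$ is not $o(|g|)$. Indeed, take the product of $X_0$ with a free Cantor action, which exists for every countable group \cite{HM}. The derivation $d(fu_g)=fc_gu_g$ satisfies \eqref{T}. It is not approximately inner, since by \eqref{coc} approximate innerness implies $\|c_g\|=o(|g|)$.

Let $\lambda:G\to\Z_{\ge0}$ be symmetric and subadditive, with $\lambda(e)=0$. The functions $c_g(x)=\lambda(x)-\lambda(g^{-1}x)$ on $G$ take finitely many values and form a cocycle with $\|c_g\|=\lambda(g)$. Let $X_0$ be the spectrum of the invariant unital C$^*$-algebra they generate. For an invariant probability measure $\mu$, the map $g\mapsto\int c_g\,d\mu$ is a homomorphism bounded in modulus by $\lambda$. So it suffices that $\lambda$ is not $o(|g|)$ and bounds no nonzero homomorphism to $\mathbb R$. The word length of an infinite quotient with finite abelianization has both properties. This proves the second part.

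Suppose $G$ has exponential growth, with finite symmetric generating set $S$. Put
\[
\lambda(g)=\min\Big\{\sum_i(n_i+1):g=s_1^{2^{n_1}}\cdots s_m^{2^{n_m}},\ s_i\in S,\ n_i\ge0\Big\}.
\]
Since $\lambda(s^{2^n})\le n+1$, it bounds no nonzero homomorphism. Encode a factor $s^{2^n}$ by the letter $s$ followed by $n$ copies of a new letter. This shows that at most $(|S|+2)^r$ elements satisfy $\lambda\le r$. The ball of radius $n$ has at least $e^{\kappa n}$ elements for some $\kappa>0$. So it contains an element with $\lambda\ge\kappa n/\log(|S|+2)$, and $\lambda$ is not $o(|g|)$.

Finally, suppose $G$ has polynomial growth. Let $G_0$ be a torsion-free nilpotent normal subgroup of finite index. The finite group $G/G_0$ acts on $\operatorname{Hom}(G_0,\mathbb R)$. If this action is nontrivial, choose $\chi\ne0$ with zero average. Put $X_0=G/G_0$, choose a section $\sigma:X_0\to G$, and set
\[
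c_g(x)=\chi\big(\sigma(x)^{-1}g\,\sigma(g^{-1}x)\big).
\]
This is a cocycle. Its mean is a homomorphism that vanishes on $G_0$, hence on $G$. If $g\in G_0$ and $\chi(g)\ne0$, then $\|c_{g^n}\|$ grows linearly. So \eqref{intro} fails.

If the action is trivial, then $G$ acts trivially on $(G_0/[G_0,G_0])\otimes\mathbb R$. The lower central factors of $G_0$, tensored with $\mathbb R$, are quotients of tensor powers of this space. Hence $G$ centralizes the torsion-free factors of the isolated lower central series of $G_0$. So $G_0$ lies in some term $Z_m(G)$ of the upper central series. Baer's theorem \cite[14.5.1]{R} states that if $Z_m(G)$ has finite index, then the term $\gamma_{m+1}(G)$ of the lower central series is finite. Thus $G$ is finite-by-nilpotent.
\end{proof}

These counterexamples are invariant derivations. Our last result shows that Theorem \ref{main} itself does not extend to amenable, or even metabelian, groups.

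\begin{prop}
The lamplighter group $(\Z/2\Z)\wr\Z$ has a free, minimal, uniquely ergodic Cantor action with a derivation that is not the sum of an invariant derivation and an approximately inner one.
\end{prop}

\begin{proof}
Let $X=\{0,1\}^{\Z}\times\Z_2$, where $\Z_2$ denotes the $2$-adic integers. Let $t_n$ flip the $n$-th coordinate. Let $s$ act by the shift on the first factor and by adding $1$ on the second, so that $st_ns^{-1}=t_{n+1}$. The action is free and minimal, and the product Haar measure $\mu$ is its only invariant probability measure.

On the algebra generated by $\D$ and the $u_{t_n}$, define
\[
d(a)=\sum_{n\ge0}[u_{t_n},a].
\]
The sum is finite for each $a$, and $d(\alpha_sa)=\alpha_s(d(a))+[u_{t_0},\alpha_sa]$. This relation is exactly what is needed to extend $d$ to $\mathcal A$ with $c_s=u_{t_0}$.

On the generators we see that $d_0=0$. If $d$ were an invariant derivation plus an approximately inner $d'$, then $d=d'-d'_0$ would be approximately inner. The group is amenable, so $A$ acts on $L^2(X,\mu)$ by the Koopman representation. The constant function gives a state $\omega$ with $\omega\circ\alpha_s=\omega$. Hence $\omega(b-\alpha_sb)=0$ for all $b\in A$, whereas $\omega(c_s)=1$. So $d$ is not approximately inner.
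\end{proof}

\end{document}
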